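\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Alp}{Alp}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\LinBr}{LinBr}
\DeclareMathOperator{\dz}{dz}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\newcommand{\NN}{\mathrm{N}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
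\newcommand{\ol}{\overline}
\newcommand{\wG}{{\widetilde G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\title[A short proof of the Brough--Sp\"ath criterion]
{A short proof of the Brough--Sp\"ath criterion for the inductive Alperin weight condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the criterion of Brough and Sp\"ath for the
inductive Alperin weight condition (Theorem~\ref{main}). The Clifford theory of
weights that it requires follows from Brauer's first main theorem, and the group
required by the inductive condition can be written down explicitly. No
isomorphisms of character triples are needed. We also recover the blockwise
criterion (Theorem~\ref{mainB}).
\end{abstract}

\maketitle

\section{Introduction}

Alperin's weight conjecture expresses the number of simple modules of a finite
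group $G$ in characteristic $p$ in terms of normalisers of $p$-subgroups. The
local objects to be counted are the \emph{weights} $(Q,\theta)$, formed by a
$p$-subgroup $Q\le G$ and a character $\theta$ of $\NN_G(Q)/Q$ of defect zero.

\begin{conj}[\cite{Al}]
A finite group has as many conjugacy classes of weights as irreducible Brauer
characters, and the same is true block by block.
\end{conj}

Navarro and Tiep \cite{NT} reduced the first assertion to a stronger statement
about simple groups, the inductive AW condition. Sp\"ath \cite{Sp13} reduced the
second to the inductive BAW condition. A proof of the numerical conjecture has
recently been announced in \cite{OAI}. The inductive conditions ask in addition
for equivariance and for compatible extensions of characters, and \cite{OAI}
plays no part here.

For groups of Lie type, these conditions are usually approached through the
criteria of Brough and Sp\"ath \cite[Thms~3.3 and~4.5]{BS}, see for instance
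\cite{FLZa,Zh}. The proof in \cite{BS} has two substantial ingredients. One is a
Clifford theory of weights for an arbitrary normal inclusion $G\lhd\wG$. It
relies on the results of \cite[Thm~4.2]{NT}, \cite[Thm~3.8]{Sp13} and
\cite[\S5]{NS} about characters above the Dade--Glauberman--Nagao (DGN)
correspondence. The later accounts in \cite{FLZb,Fe} also start from that
correspondence. The other ingredient is a comparison of factor sets, from which
the inductive condition is obtained through the Butterfly theorem and a
reformulation in terms of character triples.

We prove the criterion with the same hypotheses and conclusion, and replace both
ingredients by direct arguments. In the criterion $\wG/G$ is abelian. So a
$p$-subgroup $\wt Q\le\wG$ becomes central in its normaliser once
$Q=\wt Q\cap G$ is factored out. Brauer's first main theorem then turns a weight
of $\wG$ into a block of $\NN_\wG(Q)/Q$ with a single Brauer character
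(Theorem~\ref{weights}). This correspondence is canonical, and it allows one
lemma of ordinary Clifford theory to treat weights and Brauer characters
together. For the second step, we exhibit the group asked for in the inductive
condition as a subgroup of $\Aut(G)\times\GL(V)$, where $V$ is the simple module
under consideration (Lemma~\ref{glue}). The only results used are textbook
facts, listed in Section~\ref{recall}. Section~\ref{blocks} treats the blockwise
criterion and is not needed for the main theorem.

Several ideas come from earlier work. The matching of orbits in the proof of
Theorem~\ref{main} is that of \cite{BS}, which follows Sp\"ath's criterion for the
inductive McKay condition \cite[2.12]{Sp12}. The idea of multiplying two partial
extensions, and of controlling their commutation by linear characters, is from
\cite[2.13]{Sp12}. The blocks in Lemma~\ref{key} are nilpotent in the sense of
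Brou\'e and Puig \cite{BP}. Such blocks are well known to have one Brauer
character and one class of weights, and in our case this can be seen directly.

\section{Preliminaries}

We fix notation, list the facts to be used, and then describe the weights of an
overgroup with abelian quotient. The prime $p$ is fixed, and all abstract groups
are finite.

\subsection{Recall}\label{recall}

\begin{notation}
Let $F$ be an algebraic closure of $\mathbb F_p$. We identify $\IBr(X)$ with the
set of isomorphism classes of simple $FX$-modules, and the group $\LinBr(X)$ of
linear Brauer characters with $\Hom(X,F^\times)$. Characters of quotients are
identified with their inflations. We write $\chi^a(x)=\chi(axa^{-1})$, and
denote stabilisers by subscripts.

The set $\dz(X)$ of characters of defect zero is regarded as a subset of
$\IBr(X)$, and $e_\theta\in FX$ is the block idempotent of $\theta\in\dz(X)$.
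Extensions are always extensions of Brauer characters. An ordinary extension of
$\theta\in\dz(X)$ gives such an extension by reduction modulo $p$. The $X$-class
of a pair $(Q,\theta)$ is written $\ol{(Q,\theta)}$, and $\Alp(X)$ is the set of
classes of weights. The group $\LinBr(X)$ acts on $\Alp(X)$ by multiplying the
character.

For $\chi\in\IBr(X)$, let $\bl(\chi)$ be its block and
$\lambda_\chi\colon\ZZ(FX)\to F$ its central character. For $s\in FX$ and
$Y\le X$, let $s|_Y$ be the part of $s$ supported on $Y$. If $D\le X$ is a
$p$-subgroup, the Brauer map $\Br_D(s)=s|_{\CC_X(D)}$ is an algebra homomorphism
on the $D$-fixed points of $FX$. It vanishes on the sum of any non-trivial
$D$-orbit in $FX$.
\end{notation}

Let $N\lhd X$, let $\theta\in\IBr(N)$, and let $\IBr(X\mid\theta)$ be the set of
irreducible Brauer characters above $\theta$. Let $D\le X$ be a $p$-subgroup.
Besides Clifford's theorem and Schur's lemma we use the following.

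\begin{enumerate}[label=(F\arabic*)]
\item Suppose that $X/N$ is abelian and $\theta$ extends to $X_\theta$. Then
$\LinBr(X_\theta/N)$ acts regularly on the set of these extensions, and
induction maps this set bijectively onto $\IBr(X\mid\theta)$
\cite[8.9, 8.20]{Na}.
\item If $X/N$ is a $p$-group, then $|\IBr(X\mid\theta)|=1$
\cite[8.9, 8.11]{Na}.
\item The blocks of $N$ covered by a block $B$ of $X$ form an $X$-orbit, and every
member of $\IBr(B)$ lies above a Brauer character of each of them. If $D$ is a
defect group of $B$, then $D\cap N$ is a defect group of one of them
\cite[9.2, 9.3, 9.26]{Na}.
\item For $\eta\in\IBr(\NN_X(D))$ the block $\bl(\eta)^X$ is defined, with central
character
\[s\longmapsto\lambda_\eta(s|_{\NN_X(D)})=\lambda_\eta(\Br_D(s)).\]
Block induction is a bijection from the blocks of $\NN_X(D)$ with defect group
$D$ to those of $X$ with defect group $D$ \cite[4.14, 4.17]{Na}.
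\item If $D\le\ZZ(X)$, then $\eta\mapsto\bl(\eta)$ is a bijection from $\dz(X/D)$
to the set of blocks of $X$ with defect group $D$ \cite[9.10, 9.12]{Na}.
\end{enumerate}

\subsection{Clifford theory for pairs}

From now on $\Gamma=\wG\rtimes E$, and $G$ is a normal subgroup of $\Gamma$ with
$G\le\wG$ and $\wG/G$ abelian. Put $L=\LinBr(\wG/G)$. Every linear Brauer
character of a subgroup of $\wG/G$ extends to an element of $L$.

\begin{notation}
Let $Q$ be a $p$-subgroup of $G$. For $\psi\in\IBr(\NN_\wG(Q))$, write $[Q,\psi]$
for the $\wG$-class of $(Q,\psi)$. The group $L\rtimes E$ acts on the set of all
these classes. For $\theta\in\IBr(\NN_G(Q))$ and the $G$-class
$x=\ol{(Q,\theta)}$, put
\[\cE(x)=\{[Q,\psi]\mid \psi\in\IBr(\NN_\wG(Q)\mid\theta)\}.\]
This applies to $x\in\Alp(G)$. With $Q=1$ it also applies to
$\varphi\in\IBr(G)$, and gives $\cE(\varphi)=\IBr(\wG\mid\varphi)$.
\end{notation}

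By Clifford's theorem, $\cE(x)$ and $\cE(x')$ are equal if $x$ and $x'$ are
$\wG$-conjugate, and disjoint otherwise.

\begin{lm}\label{cliff}
Let $x=\ol{(Q,\theta)}$ be as above, and suppose that $\theta$ extends to
$I=\NN_\wG(Q)_\theta$.
\begin{enumerate}[(a)]
\item Induction to $\NN_\wG(Q)$ gives a bijection from the extensions of $\theta$
to $I$ onto $\cE(x)$. It commutes with the actions of $L$ and
$\Gamma_{Q,\theta}$.
\item The set $\cE(x)$ is an $L$-orbit with point stabiliser $\LinBr(\wG/\wG_x)$.
\end{enumerate}
\end{lm}

\begin{proof}
Since $[Q,\psi]=[Q,\psi']$ forces $\psi=\psi'$, part (a) is (F1). We have
$\wG_x=GI$, so the restriction map $L\to\LinBr(I/\NN_G(Q))$ is surjective with
kernel $\LinBr(\wG/\wG_x)$. Now (b) follows from (a) and the regularity in (F1).
\end{proof}

\subsection{Clifford theory for weights}

The next lemma takes the place of the character theory above the DGN
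correspondence.

\begin{lm}\label{key}
Let $N\lhd X$ with $X/N$ abelian. If $(D,\eta)$ is a weight of $X$ with
$D\cap N=1$, then $\bl(\eta)^X$ has a unique irreducible Brauer character $\psi$.
The map $(D,\eta)\mapsto\psi$ induces a bijection from the $X$-classes of these
weights onto $\bigcup_{\theta\in\dz(N)}\IBr(X\mid\theta)$.
\end{lm}

\begin{proof}
A $p$-subgroup $D$ with $D\cap N=1$ is central in $\NN_X(D)$, because
\[[\NN_X(D),D]\le D\cap N=1.\]
By (F5) and (F4), the map $(D,\eta)\mapsto\bl(\eta)^X$ therefore induces a
bijection from the classes of weights in question onto the blocks of $X$ whose
defect groups meet $N$ trivially. By (F3), the irreducible Brauer characters of
these blocks are exactly those lying above a member of $\dz(N)$.

Let $B$ be such a block, with defect group $D$, and let $H/N$ be the Hall
$p'$-subgroup of $X/N$. Then $D\cap H=D\cap N=1$. By (F3) there is some
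$\xi\in\dz(H)$ with $\IBr(B)\subseteq\IBr(X\mid\xi)$, and (F2) gives
$|\IBr(B)|=1$.
\end{proof}

Given a weight $(\wt Q,\eta)$ of $\wG$, put
\begin{equation}\label{setup}
Q=\wt Q\cap G,\qquad X=\NN_\wG(Q)/Q,\qquad N=\NN_G(Q)/Q,\qquad D=\wt Q/Q.
\end{equation}
Then $X/N$ is abelian, $D\cap N=1$ and $\NN_X(D)=\NN_\wG(\wt Q)/Q$. So $(D,\eta)$
is a weight of $X$. By Lemma~\ref{key} and (F4) there is a unique
$\psi\in\IBr(X)$ such that
\begin{equation}\label{central}
\lambda_\psi(s)=\lambda_\eta(\Br_D(s))\qquad\text{for all }s\in\ZZ(FX).
\end{equation}

One hypothesis of the criterion refers to the covering of weights, which we
express through idempotents.

\begin{df}\label{cover}
In the notation \eqref{setup}, let $\theta\in\dz(N)$. The weight $(\wt Q,\eta)$
\emph{covers} $(Q,\theta)$ if $\theta$ is $D$-invariant and $\Br_D(e_\theta)$ does
not annihilate the module affording $\eta$. In that case $\ol{(\wt Q,\eta)}$ is
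said to cover every $\wG$-conjugate of $\ol{(Q,\theta)}$.
\end{df}

\begin{rem}
This is the relation of \cite[Def.~2.6]{BS}. Indeed, for $D$-invariant $\theta$,
the unique block of $ND$ covering $\bl(\theta)$ has idempotent $e_\theta$. Its
defect groups meet $N$ trivially, so they have order at most $|D|$. Thus $D$ is
one of them exactly when $\Br_D(e_\theta)\ne0$. In that case
$\Br_D(e_\theta)\in F\CC_N(D)$ is the idempotent of the Brauer correspondent, a
block of $\CC_N(D)\times D$. By definition, the DGN correspondent of $\theta$ is
the character of $\CC_N(D)$ with this idempotent. So Definition~\ref{cover} says
that $D$ is a defect group and that $\eta$ lies above the DGN correspondent, as
required in \cite{BS}.
\end{rem}

\begin{thm}\label{weights}
The rule $\ol{(\wt Q,\eta)}\mapsto[Q,\psi]$ given by \eqref{setup} and
\eqref{central} is an $L\rtimes E$-equivariant bijection
\[\Theta\colon\Alp(\wG)\longrightarrow\bigcup_{w\in\Alp(G)}\cE(w)\]
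with the following properties.
\begin{enumerate}[(a)]
\item The characters $\eta$ and $\psi$ lie above the same Brauer character of
$\ZZ(\wG)$.
\item A class $\wt w\in\Alp(\wG)$ covers $w\in\Alp(G)$ if and only if
$\Theta(\wt w)\in\cE(w)$.
\end{enumerate}
\end{thm}

\begin{proof}
The construction involves no choices, so it commutes with conjugation by
$\Gamma$. Hence $\Theta$ is well defined and $E$-equivariant. Fix a $p$-subgroup
$Q\le G$. The weights of $\wG$ with $\wt Q\cap G=Q$ correspond to the weights
$(D,\eta)$ of $X$ with $D\cap N=1$, and $\wG$-conjugacy among the former is
$X$-conjugacy among the latter. So $\Theta$ is bijective by Lemma~\ref{key}.
Multiplying a character by $\mu\in L$ amounts to twisting it by the algebra
automorphism $x\mapsto\mu(x)x$ $(x\in X)$ of $FX$. This automorphism commutes
with $\Br_D$, so \eqref{central} shows that $\Theta$ is $L$-equivariant.

For (a), take $s=zQ$ in \eqref{central}, with $z\in\ZZ(\wG)$. For (b), let
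$\theta\in\dz(N)$ and take $s=\sum e_{\theta'}$, where $\theta'$ runs over the
$X$-orbit of $\theta$. Then $\lambda_\psi(s)\ne0$ if and only if $\psi$ lies above
$\theta$. On the other hand, $\Br_D(s)$ is the sum of the orthogonal idempotents
$\Br_D(e_{\theta'})$ for the $D$-invariant $\theta'$. Hence
$\lambda_\eta(\Br_D(s))\ne0$ if and only if $(\wt Q,\eta)$ covers one of the
weights $(Q,\theta')$.
\end{proof}

\begin{notation}
Let $\wG_{p'}/G$ be the Hall $p'$-subgroup of $\wG/G$. If $\wt x\in\IBr(\wG)$ lies
above $x\in\IBr(G)$, or if $\wt x\in\Alp(\wG)$ covers $x\in\Alp(G)$, put
$\mathrm J_G(\wt x)=\wG_x\wG_{p'}$, as in \cite{BS}. In both cases $x$ exists and
is unique up to $\wG$-conjugacy, so this group depends only on $\wt x$.
\end{notation}

\section{The inductive AW condition}

We use the condition of \cite[\S3]{NT} in the form given in
\cite[Def.~3.1]{BS}.

\begin{df}\label{AW}
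Let $S$ be a non-abelian simple group and $G$ its universal $p'$-covering group.
The \emph{inductive AW condition} for $S$ and $p$ consists of the following two
requirements.
\begin{enumerate}[(i)]
\item There is an $\Aut(G)$-equivariant bijection
$\Omega\colon\IBr(G)\to\Alp(G)$ such that $\varphi$ and $\theta$ lie above the
same character of $\ZZ(G)$ whenever $\Omega(\varphi)=\ol{(Q,\theta)}$.
\item For all such $\varphi$ and $(Q,\theta)$, put $Z=\ZZ(G)\cap\ker\varphi$,
$\ol G=G/Z$ and $\ol Q=QZ/Z$. There is a finite group $A$ with $\ol G\lhd A$ such
that
\begin{enumerate}[(1)]
\item $\CC_A(\ol G)=\ZZ(A)$ is a $p'$-group, and conjugation identifies
$A/\ZZ(A)$ with $\Aut(G)_\varphi$;
\item $\varphi$ has an extension $\chi\in\IBr(A)$;
\item $\theta$ has an extension $\chi'\in\IBr(\NN_A(\ol Q))$;
\item $\chi$ and $\chi'$ lie above the same character of $\ZZ(A)$.
\end{enumerate}
\end{enumerate}
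\end{df}

\begin{rem}
The passage to $\ol G$ is implicit in \cite[Def.~3.1]{BS} and explicit in
\cite[Lem.~3.4]{BS}. It is needed because $\Aut(G)_\varphi$ may act non-trivially
on $\ZZ(G)$.
\end{rem}

The following is \cite[Thm~3.3]{BS}.

\begin{thm}\label{main}
Let $S$ be a non-abelian simple group of order divisible by $p$, with universal
$p'$-covering group $G$. Suppose that $\Gamma=\wG\rtimes E$ has the following
properties.
\begin{enumerate}[(i)]
\item
\begin{itemize}
\item $G=[\wG,\wG]$ and $\CC_\Gamma(G)=\ZZ(\wG)$, and conjugation induces an
isomorphism $\Gamma/\ZZ(\wG)\cong\Aut(G)$;
\item each $\varphi\in\IBr(G)$ extends to $\wG_\varphi$;
\item the character of each weight $(Q,\theta)$ of $G$ extends to
$\NN_\wG(Q)_\theta/Q$.
\end{itemize}
\item There is a $\LinBr(\wG/G)\rtimes E$-equivariant bijection
$\wt\Omega\colon\IBr(\wG)\to\Alp(\wG)$ such that, for all
$\wt\varphi\in\IBr(\wG)$,
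\begin{enumerate}[(1)]
\item $\wt\varphi$ and $\wt\Omega(\wt\varphi)$ lie above the same Brauer character
of $\ZZ(\wG)$, and
\item $\mathrm J_G(\wt\varphi)=\mathrm J_G(\wt\Omega(\wt\varphi))$.
\end{enumerate}
\item Each $\wG$-orbit in $\IBr(G)$ contains a character $\varphi$ that satisfies
$\Gamma_\varphi=\wG_\varphi E_\varphi$ and extends to $GE_\varphi$.
\item Each $\wG$-orbit in $\Alp(G)$ contains a class $w=\ol{(Q,\theta)}$ such that
$\Gamma_w=\wG_wE_w$ and $\theta$ extends to $(GE)_{Q,\theta}/Q$.
\end{enumerate}
Then $S$ satisfies the inductive AW condition for $p$.
\end{thm}

We first construct the group $A$. Let $\kappa\colon\Gamma\to\Aut(G)$ be given by
$\kappa(x)(g)=xgx^{-1}$.

\begin{lm}\label{glue}
Suppose that $G$ is perfect, $p\nmid|\ZZ(G)|$ and $\CC_\Gamma(G)=\ZZ(\wG)$. Let
$\varphi\in\IBr(G)$ and $w=\ol{(Q,\theta)}\in\Alp(G)$, and put
\[T=\wG_\varphi,\qquad U=GE_\varphi,\qquad T'=\NN_T(Q),\qquad U'=\NN_U(Q).\]
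Assume that
\begin{enumerate}[(a)]
\item $\Gamma_\varphi=\Gamma_w=TU$ and $\kappa(\Gamma_\varphi)=\Aut(G)_\varphi$;
\item $\varphi$ extends to $U$ and $\theta$ extends to $U'$;
\item $\varphi$ and $\theta$ have extensions $\wh\varphi\in\IBr(T)$ and
$\wh\theta\in\IBr(T')$ lying above the same $\nu\in\LinBr(\ZZ(\wG))$;
\item if $u\in U'$ and $\mu\in L$ satisfy $\wh\varphi=\mu\wh\varphi^{\,u}$, then
$\wh\theta=\mu\wh\theta^{\,u}$.
\end{enumerate}
Then $\varphi$ and $(Q,\theta)$ satisfy Definition~\ref{AW}(ii).
\end{lm}

\begin{proof}
As $U$ fixes $w$, we have $U=GU'$, and so $\Gamma_\varphi=TU'$. Note that $U'$
normalises $T$ and $T'$, that $T\cap U=G$, and that $T'\cap U'=\NN_G(Q)$.

Let $V$ and $W$ be modules affording $\varphi$ and $\theta$. By (b) and (c), the
actions on them extend to maps
\[\rho\colon T\cup U\to\GL(V),\qquad \sigma\colon T'\cup U'\to\GL(W)\]
whose restrictions to $T$, $U$, $T'$ and $U'$ are representations, those of $T$
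and $T'$ affording $\wh\varphi$ and $\wh\theta$. Let $u\in U'$. The
representations $t\mapsto\rho(u)\rho(t)\rho(u)^{-1}$ and $t\mapsto\rho(utu^{-1})$
of $T$ agree on $G$. By Schur's lemma the first is the second multiplied by a
linear character of $T/G$, which we extend to some $\mu_u\in L$. In particular
$\wh\varphi=\mu_u\wh\varphi^{\,u}$. The same argument for $\sigma$ gives a linear
character $\mu'_u$ of $T'/\NN_G(Q)$ with $\wh\theta=\mu'_u\wh\theta^{\,u}$. By (d)
and the regularity in (F1), $\mu'_u$ is the restriction of $\mu_u$. Thus
\begin{equation}\label{comm}
\begin{aligned}
\rho(u)\rho(t)&=\mu_u(t)\,\rho(utu^{-1})\rho(u)&&\quad(t\in T),\\
\sigma(u)\sigma(t)&=\mu_u(t)\,\sigma(utu^{-1})\sigma(u)&&\quad(t\in T').
\end{aligned}
\end{equation}
Next let $t\in T$ and $u\in U'$ with $\kappa(tu)=1$. Then $tu\in\ZZ(\wG)\le T'$,
so $u\in T\cap U'=\NN_G(Q)$, and both $t$ and $u$ lie in $T'$. Therefore
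\begin{equation}\label{scalar}
\kappa(tu)=1\quad\Longrightarrow\quad
\rho(t)\rho(u)=\nu(tu)1_V\ \text{ and }\ \sigma(t)\sigma(u)=\nu(tu)1_W.
\end{equation}

The cyclic $p'$-group $C=\{c\in F^\times\mid c^{|\wG|}=1\}$ contains the values of
$\nu$ and of every $\mu_u$. Define
\begin{align*}
A&=\{(\kappa(tu),\,c\rho(t)\rho(u))\mid c\in C,\ t\in T,\ u\in U'\},\\
A'&=\{(\kappa(tu),\,c\rho(t)\rho(u),\,c\sigma(t)\sigma(u))\mid
c\in C,\ t\in T',\ u\in U'\}.
\end{align*}
By \eqref{comm} these finite sets are closed under multiplication. So they are
subgroups of $\Aut(G)\times\GL(V)$ and of $\Aut(G)\times\GL(V)\times\GL(W)$. We
check (1)--(4).

The homomorphism $\iota\colon G\to A$, $g\mapsto(\kappa(g),\rho(g))$, has kernel
$Z$, and we identify its image with $\ol G$. An element $a=(\alpha,m)\in A$
satisfies $a\iota(g)a^{-1}=\iota(\alpha(g))$, so $\ol G\lhd A$. If $a$ centralises
$\ol G$, then $g\mapsto\alpha(g)g^{-1}$ is a homomorphism $G\to Z$, and $\alpha=1$
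because $G$ is perfect. Hence $\CC_A(\ol G)$ is the kernel of the first
projection, whose image is $\Aut(G)_\varphi$. By \eqref{scalar} this kernel is
$\{(1,c1_V)\mid c\in C\}$, which is central in $A$. This proves (1). The second
projection affords an extension $\chi$ of $\varphi$, proving (2).

By \eqref{scalar}, the map $A'\to A$ that forgets the third coordinate is
injective. Since $Q$ is the only Sylow $p$-subgroup of $QZ$, the element of $A$
given by $(c,t,u)$ normalises $\ol Q$ exactly when $tu$ normalises $Q$, that is,
when $t\in T'$. So this map identifies $A'$ with $\NN_A(\ol Q)$. The third
coordinate is now a representation of $\NN_A(\ol Q)$. It sends $\iota(n)$ to
$\sigma(n)$ for $n\in\NN_G(Q)$, and $(1,c1_V)$ to $c1_W$. Its Brauer character
$\chi'$ therefore satisfies (3) and (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By (ii) and Theorem~\ref{weights},
\[\Psi=\Theta\circ\wt\Omega\colon
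\bigcup_{\varphi\in\IBr(G)}\cE(\varphi)\longrightarrow
\bigcup_{w\in\Alp(G)}\cE(w)\]
is an $L\rtimes E$-equivariant bijection. It commutes with all of $\Gamma$, since
$\wG$ acts trivially on both sides. By (i) and Lemma~\ref{cliff}(b), the sets
$\cE(\varphi)$ and $\cE(w)$ are the $L$-orbits. So $\Psi$ induces an
$E$-equivariant bijection between the $\wG$-orbits in $\IBr(G)$ and those in
$\Alp(G)$. In two corresponding orbits, choose $\varphi$ as in (iii) and
$w=\ol{(Q,\theta)}$ as in (iv). Fix $\wt\varphi\in\cE(\varphi)$, so that
$\Psi(\wt\varphi)\in\cE(w)$.

We claim that $\Gamma_\varphi=\Gamma_w$. By the factorisations in (iii) and (iv),
$E_\varphi$ and $E_w$ are the stabilisers in $E$ of the two orbits, so they are
equal. Comparing the stabilisers of $\wt\varphi$ and $\Psi(\wt\varphi)$ in $L$
gives $\LinBr(\wG/\wG_\varphi)=\LinBr(\wG/\wG_w)$. Hence the subgroups
$\wG_\varphi/G$ and $\wG_w/G$ of the abelian group $\wG/G$ have the same Hall
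$p'$-subgroup. As $\wt\Omega(\wt\varphi)$ covers $w$ by
Theorem~\ref{weights}(b), hypothesis (ii)(2) says that they have the same Sylow
$p$-subgroup. This proves the claim, and with it assumption (a) of
Lemma~\ref{glue}.

An element that fixes $w$ and normalises $Q$ also fixes $\theta$. So in the
notation of that lemma, $T'=\NN_\wG(Q)_\theta$ and $U'=(GE)_{Q,\theta}$, and (b)
holds by (iii) and (iv). Let $\wh\varphi$ and $\wh\theta$ be the extensions
corresponding to $\wt\varphi$ and $\Psi(\wt\varphi)$ under Lemma~\ref{cliff}(a).
They satisfy (c) by (ii)(1) and Theorem~\ref{weights}(a). For $u\in U'$ and
$\mu\in L$, Lemma~\ref{cliff}(a) and the equivariance of $\Psi$ give
\[\wh\varphi=\mu\wh\varphi^{\,u}
\iff\wt\varphi=\mu\wt\varphi^{\,u}
\iff\Psi(\wt\varphi)=\mu\Psi(\wt\varphi)^u
\iff\wh\theta=\mu\wh\theta^{\,u},\]
which is (d). Thus $\varphi$ and $(Q,\theta)$ satisfy Definition~\ref{AW}(ii).
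Since $\ZZ(G)\le\ZZ(\wG)$, they also lie above the same character of $\ZZ(G)$.

Choose one such pair $(\varphi,w)$ for each pair of corresponding
$\Gamma$-orbits, and set $\Omega(\varphi^x)=w^x$ for $x\in\Gamma$. Because
$\Gamma_\varphi=\Gamma_w$, this defines an $\Aut(G)$-equivariant bijection
$\IBr(G)\to\Alp(G)$. The remaining requirements hold for the chosen pairs and
are preserved by automorphisms of $G$, so they hold for all pairs.
\end{proof}

\section{The inductive BAW condition}\label{blocks}

\subsection{The condition for a block}

A weight $(Q,\theta)$ of $G$ belongs to the block $\bl(\theta)^G$. For a block or
a set of blocks $\cB$, we write $\Alp(\cB)$ for the set of classes of weights
belonging to it. The following is \cite[Def.~4.3]{BS}, where $Z$ has been
factored out from the start.

\begin{df}
Let $G$ be as in Definition~\ref{AW}. A block $B$ of $G$ satisfies the
\emph{inductive BAW condition} if there is an $\Aut(G)_B$-equivariant bijection
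$\IBr(B)\to\Alp(B)$ for which Definition~\ref{AW}(ii) holds with
\begin{equation}\label{blockcond}
\bl(\chi_J)=\bl\bigl(\chi'_{\NN_J(\ol Q)}\bigr)^J
\qquad\text{whenever }\ol G\le J\le A.
\end{equation}
\end{df}

\subsection{Criterion for the inductive BAW condition}

The next statement is \cite[Thm~4.5]{BS}, with the condition on stabilisers of
blocks read in $\Aut(G)$. The assumption made there on the structure of $E$ is
not used.

\begin{thm}\label{mainB}
Let $S$ and $G$ be as in Theorem~\ref{main}, and let $\cB$ be a set of blocks of
$G$ with $\Aut(G)_B\le\Aut(G)_\cB$ for all $B\in\cB$. Suppose that
$\Gamma=\wG\rtimes E$ satisfies (i)--(iv) of Theorem~\ref{main} with the following
changes.
\begin{itemize}
\item In (i), $\Aut(G)$ is replaced by $\Aut(G)_\cB$.
\item Throughout, only characters and weights in $\cB$, or in the set $\wt\cB$ of
blocks of $\wG$ covering a member of $\cB$, are considered.
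\item In place of (ii)(1), the bijection $\wt\Omega$ preserves blocks.
\item In (iii), all $\wG$-conjugates of $\varphi$ extend to their stabilisers in
$GE$.
\end{itemize}
If the $\wG$-orbit of $B_0\in\cB$ has abelian stabiliser in $\Out(G)$, then $B_0$
satisfies the inductive BAW condition.
\end{thm}

The additional step is a twist of $\chi'$ by a linear character. The graded
algebra used for it is Dade's \cite{Da}, and related statements are
\cite[Thm~C]{KS} and \cite[Lem.~3.2]{CS}.

\begin{lm}\label{twist}
Let $A$, $\chi$ and $\chi'$ satisfy Definition~\ref{AW}(ii) for $\varphi$ and
$(Q,\theta)$. Suppose that $\bl(\theta)^G=\bl(\varphi)$ and that
$A/\ol G\ZZ(A)$ is abelian. Then \eqref{blockcond} holds after multiplying
$\chi'$ by a suitable $\delta\in\LinBr(A/\ol G\ZZ(A))$.
\end{lm}

\begin{proof}
As $Z$ is a central $p'$-subgroup, the quotient map $FG\to F\ol G$ is surjective
on centres. It commutes with truncation to the normalisers of $Q$ and $\ol Q$.
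So by (F4) the assumed equality of blocks also holds in $\ol G$.

Let $\cC=\bigoplus_{x\in A/\ol G}\cC_x$ be the centraliser of $\ol G$ in $FA$,
graded by cosets. By Schur's lemma, each $s\in\cC$ acts on the module of $\chi$
as a scalar $\lambda(s)$, and $\Br_{\ol Q}(s)$ acts on the module of $\chi'$ as a
scalar $\lambda'(s)$. The algebra homomorphisms $\lambda$ and $\lambda'$ agree on
$\cC_1=\ZZ(F\ol G)$ and on $\ZZ(A)$.

Let $n=|A:\ol G|$. For $s,s'\in\cC_x$ we have $s^{n-1}s'\in\cC_1$, and hence
\[\lambda(s)^{n-1}\lambda(s')=\lambda'(s)^{n-1}\lambda'(s').\]
Taking $s'=s$ shows that $\lambda(s)=0$ if and only if $\lambda'(s)=0$. So either
both maps vanish on $\cC_x$, or $\lambda=\delta(x)\lambda'\ne0$ on $\cC_x$ for a
unique $\delta(x)\in F^\times$. Since both maps are multiplicative, the $x$ of the
second kind form a subgroup of $A/\ol G$ on which $\delta$ is a homomorphism.
This subgroup contains $\ol G\ZZ(A)/\ol G$, where $\delta$ is trivial. Extend
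$\delta$ to the abelian group $A/\ol G\ZZ(A)$ and replace $\chi'$ by
$\delta\chi'$. Then $\lambda=\lambda'$ on $\cC$. As $\ZZ(FJ)\subseteq\cC$ for
$\ol G\le J\le A$, we obtain \eqref{blockcond} from (F4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
The hypotheses persist if $\cB$ is replaced by the $\wG$-orbit of $B_0$, and $E$
by the stabiliser of that orbit in $E$. So we may assume that $\Out(G)_\cB$ is
abelian.

Let $\Theta(\ol{(\wt Q,\eta)})=[Q,\psi]$ as in Theorem~\ref{weights}, with $\psi$
above $\theta\in\dz(\NN_G(Q)/Q)$. If $f\in FG$ is the sum of a $\wG$-orbit of
block idempotents, then
\[\lambda_\eta(f|_{\NN_\wG(\wt Q)})=\lambda_\psi(f|_{\NN_\wG(Q)})
=\lambda_\theta(f|_{\NN_G(Q)}).\]
The first equality follows from \eqref{central} and (F4), since truncation to a
subgroup containing $Q$ commutes with factoring out $Q$. The second holds because
$f$ is supported on $G$. Hence $\bl(\eta)^\wG$ covers $\bl(\theta)^G$. In
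particular $\Theta$ maps $\Alp(\wt\cB)$ onto $\bigcup_{w\in\Alp(\cB)}\cE(w)$.
Moreover (ii)(1) holds, because a block of $\wG$ determines the Brauer character
of $\ZZ(\wG)$ below its characters and weights.

The proof of Theorem~\ref{main} therefore applies to $\IBr(\cB)$ and $\Alp(\cB)$.
For the pair $(\varphi,w)$ chosen there, $\bl(\wt\varphi)$ covers both
$\bl(\varphi)$ and $\bl(\theta)^G$, so these two blocks are $\wG$-conjugate. Since
$\Out(G)_\cB$ is abelian, all $\wG$-conjugates of $\varphi$ have the same
stabiliser in $\Gamma$, and so all of them satisfy (iii). We may thus choose
$\varphi$ with $\bl(\varphi)=\bl(\theta)^G$. The resulting
$\Aut(G)_\cB$-equivariant bijection $\Omega$ preserves blocks and satisfies
Definition~\ref{AW}(ii). Finally $A/\ol G\ZZ(A)\cong\Out(G)_\varphi$ is abelian,
so Lemma~\ref{twist} gives \eqref{blockcond}. The restriction of $\Omega$ to
$\IBr(B_0)$ is the required bijection.
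\end{proof}

\begin{thebibliography}{FLZb}

\bibitem[Al]{Al} J.\,L. Alperin, Weights for finite groups,
\emph{Proc. Sympos. Pure Math.} \textbf{47}, Part 1 (1987), 369--379.

\bibitem[BP]{BP} M. Brou\'e and L. Puig, A Frobenius theorem for blocks,
\emph{Invent. Math.} \textbf{56} (1980), 117--128.

\bibitem[BS]{BS} J. Brough and B. Sp\"ath, A criterion for the inductive Alperin
weight condition, \emph{Bull. Lond. Math. Soc.} \textbf{54} (2022), 466--481.
Numbering as in arXiv:2009.02074.

\bibitem[CS]{CS} M. Cabanes and B. Sp\"ath, On the inductive Alperin--McKay
condition for simple groups of type A, \emph{J. Algebra} \textbf{442} (2015),
104--123.

\bibitem[Da]{Da} E.\,C. Dade, Block extensions, \emph{Illinois J. Math.}
\textbf{17} (1973), 198--272.

\bibitem[Fe]{Fe} Z. Feng, Character triples and weights, arXiv:2502.00774.

\bibitem[FLZa]{FLZa} Z. Feng, C. Li and J. Zhang, Equivariant correspondences and
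the inductive Alperin weight condition for type A, arXiv:2008.05645.

\bibitem[FLZb]{FLZb} Z. Feng, Z. Li and J. Zhang, Jordan decomposition for weights
and the blockwise Alperin weight conjecture, arXiv:2103.00377.

\bibitem[KS]{KS} S. Koshitani and B. Sp\"ath, Clifford theory of characters in
induced blocks, \emph{Proc. Amer. Math. Soc.} \textbf{143} (2015), 3687--3702.

\bibitem[Na]{Na} G. Navarro, \emph{Characters and Blocks of Finite Groups},
London Math. Soc. Lecture Note Ser. 250, Cambridge University Press, 1998.

\bibitem[NS]{NS} G. Navarro and B. Sp\"ath, On Brauer's height zero conjecture,
\emph{J. Eur. Math. Soc.} \textbf{16} (2014), 695--747.

\bibitem[NT]{NT} G. Navarro and P.\,H. Tiep, A reduction theorem for the Alperin
weight conjecture, \emph{Invent. Math.} \textbf{184} (2011), 529--565.

\bibitem[OAI]{OAI} OpenAI, The blockwise Alperin weight conjecture, preprint,
September 2026, \texttt{github.com/openai/math}.

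\bibitem[Sp12]{Sp12} B. Sp\"ath, Inductive McKay condition in defining
characteristic, \emph{Bull. Lond. Math. Soc.} \textbf{44} (2012), 426--438.

\bibitem[Sp13]{Sp13} B. Sp\"ath, A reduction theorem for the blockwise Alperin
weight conjecture, \emph{J. Group Theory} \textbf{16} (2013), 159--220.

\bibitem[Zh]{Zh} B. Zhang, On the inductive blockwise Alperin weight condition for
type B and type C, arXiv:2609.24774.

\end{thebibliography}

\end{document}
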